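\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Thermal Maximum of the Magnetization in Exchange Coupled Magnetic Nanoparticles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a field $H$ perpendicular to its easy axis, an isolated single-domain particle can become more magnetized when it is heated. We prove that this effect survives arbitrary ferromagnetic exchange, for two and three dimensional moments and uniformly in the number of particles. The magnetization is largest at a positive temperature exactly when $H$ is below the anisotropy field $H_a$. When all sites are equivalent, it exceeds its ground state value in an explicit temperature window that does not depend on the coupling, and also throughout any ordered phase. For independent particles, including biaxial ones, the maximum is unique and its temperature vanishes as $(H_a-H)^2$, which corrects the linear law reported earlier. For planar moments in an oblique field, the initial slope is positive at some field if and only if the angle to the easy axis exceeds $67.5^\circ$.
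\end{abstract}

\maketitle

\noindent PACS numbers: 75.10.Hk, 75.30.Gw, 75.50.Tt

\vspace{0.3cm}

Measurements on individual magnetic clusters \cite{Jamet} have turned the coherent rotation model of Stoner and Wohlfarth (SW) \cite{SW} into a quantitative tool. Above the blocking temperature of the N\'eel--Brown theory \cite{NeelBrown} a SW particle is in thermal equilibrium, but its anisotropy still shapes its response \cite{GP}. A striking example was given by Vargas, Altbir, Knobel and Laroze \cite{Vargas}. They expanded the partition function of a planar moment $m$ in a transverse field in Bessel functions, found a maximum of the magnetization for $H<H_a$, and placed it at $k_BT=0.152\,m(H_a-H)$. The maximum was later exhibited for three dimensional moments \cite{Reply} and for polydisperse ensembles \cite{Bandy}. These results concern independent particles. Interactions are usually handled by weak coupling expansions \cite{Jonsson,Sabsabi} or by mean field theory \cite{KG}. For bulk ferromagnets, the approximate Callen--Callen theory of the thermal softening of anisotropy leads one to expect a similar growth of the hard axis magnetization \cite{Callen,Basso}. We know of no proof of the effect for an extended interacting system, and of no proof that the maximum of a single particle is unique.

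In this letter we give both proofs. For coupled particles, whose partition function is not available, we combine a torque identity with a quantitative strengthening of a classical correlation inequality. For independent particles we count sign changes of the magnetization at fixed energy. We close with the effect of tilting the field.

Consider $N$ identical moments $m\vec s_i$, where $\vec s_i=(x_i,y_i,z_i)$ is a unit vector with $n=3$ components, or with $n=2$ components and $y_i=0$. The easy axis is $z$ and the field points along $x$. We measure energies in units of $mH_a$ and put $h=H/H_a>0$, $t=k_BT/mH_a$ and $D=1-h^2$. The energy is
\begin{equation}
E=-\sum_{i<j}J_{ij}\,\vec s_i\cdot\vec s_j-\sum_i\Big(hx_i+\frac{z_i^2}{2}-\frac{b\,y_i^2}{2}\Big).
\label{E}
\end{equation}
The couplings $J_{ij}=J_{ji}\ge0$ are arbitrary, with $J_{ii}=0$, and we write $J=\max_i\sum_jJ_{ij}$. The constant $b\ge0$ describes a hard axis, such as the normal of a film. For $n=2$ we take $b=0$. The model of Ref.~\cite{Vargas} is $n=2$, $J=0$. We call the array \emph{homogeneous} if any site can be carried to any other by a permutation that preserves the couplings. Periodic lattices of any dimension and interaction range are examples. The magnetization along the field and the susceptibility along the easy axis are
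\[
M=\frac1N\sum_i\av{x_i},\qquad \chi=\frac1{Nt}\sum_{i,j}\av{z_iz_j}.
\]

Up to a constant, the energy of one particle is $r^2/2$, where
\begin{equation}
r^2=(x-h)^2+(1+b)y^2 .
\label{r}
\end{equation}
Parallel moments minimize the exchange, so $M(0)=\min(h,1)$ for all couplings. For $h<1$ this limit is approached uniformly in $N$. To see this, let $E_0$ be the ground state energy. Positivity of the relative entropy gives $\av{E-E_0}\le-t\ln\int e^{-(E-E_0)/t}$, with the normalized uniform measure. Restricting every moment to within $\sqrt t$ of one ground state direction bounds this by $N\,O(t\ln t^{-1})$, so $(M-h)^2=O(t\ln t^{-1})$. At the other extreme, averaging first over $\vec s_i\to-\vec s_i$ at a single site gives
\begin{equation}
M\le (J+h)/t .
\label{high}
\end{equation}

Our two main inequalities involve the quantity
\begin{equation}
\delta=\frac{t}{100\,(J+h+1+b+t)} .
\label{delta}
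\end{equation}
The first holds in every homogeneous array, at all fields and temperatures:
\begin{equation}
\frac hM\le 1-\delta+\frac1\chi .
\label{main1}
\end{equation}
The second holds for $h<1$:
\begin{equation}
M\ge h\,(1+\delta/6)\qquad\text{for }0<t\le t_0,
\label{main2}
\end{equation}
where
\begin{equation}
t_0=\begin{cases}D^2/16&\text{(homogeneous arrays)},\\[3pt]
\dfrac{h^3D^2}{300\,(J+b+3)}&\text{(all arrays)}.\end{cases}
\label{t0}
\end{equation}
For $h\ge1$ one has $M(t)<1=M(0)$. Hence \emph{in every ferromagnetic array the largest value of $M$ is attained at a positive temperature if and only if $H<H_a$}. The height of the peak above $M(0)$ and its temperature are bounded above and below by positive constants that depend only on $h$, $b$ and $J$. The peak therefore persists in the thermodynamic limit.

To derive these bounds we use the decomposition of Kunz, Pfister and Vuillermot \cite{KPV} and Dunlop \cite{Dunlop}, reviewed in Ref.~\cite{BLU}. Write
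\[
\vec s_i=(u_i\cos\psi_i,\;u_i\sin\psi_i,\;\sigma_iv_i),
\]
with $u_i=\cos\phi_i$, $v_i=\sin\phi_i$, $0\le\phi_i\le\pi/2$ and $\sigma_i=\pm1$. The measure of $\phi_i$ is $u_i^{n-2}d\phi_i$, and $\psi_i\in\{0,\pi\}$ when $n=2$. At fixed $\phi=(\phi_1,\dots,\phi_N)$ the system splits into two independent ferromagnets. The $\sigma_i$ form an Ising model with couplings $J_{ij}v_iv_j/t$. The weight of the $\psi_i$ is the exponential of $1/t$ times
\[
\sum_{i<j}J_{ij}u_iu_j\cos(\psi_i-\psi_j)+\sum_i\Big(hu_i\cos\psi_i+\frac{bu_i^2}4\cos2\psi_i\Big).
\]
Averages at fixed $\phi$ are denoted by $\av{\cdot}_\phi$. The words increasing and decreasing are meant in the weak sense.

We need two known results. Ginibre's inequality \cite{Ginibre} concerns angles on the circle, or on $\{0,\pi\}$, with weight $\exp\sum_pK_p\cos(p\cdot\psi)$, where the $p$ are integer vectors and $K_p\ge0$. It says that the functions $\cos(p\cdot\psi)$ have nonnegative averages and covariances, so that their averages increase with each $K_p$. The FKG inequality \cite{FKG} concerns a positive density, relative to a product measure, whose logarithm has $\partial_i\partial_j\ge0$ for $i\ne j$. Increasing functions then have nonnegative covariance, and the conditional average of an increasing function, given one coordinate, increases with that coordinate.

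By Ginibre's inequality, the logarithms of the two partition functions at fixed $\phi$ have nonnegative mixed derivatives in the $u$'s and in the $v$'s respectively. So FKG applies to the distribution of $\phi$. Let $w$ be an odd increasing Lipschitz function, and set
\[
a_j=\av{x_j}_\phi,\qquad c_{ij}=\av{w(z_i)z_j}_\phi=w(v_i)v_j\av{\sigma_i\sigma_j}_\phi .
\]
Both are nonnegative, $a_j/u_j$ is a decreasing function of $\phi$, and $c_{ij}/v_j$ is an increasing one. Removing the exchange and $b$ terms from the weight of the $\psi$'s lowers $a_j/u_j$ to $\tanh k$ for $n=2$ and to $I_1(k)/I_0(k)$ for $n=3$, where $k=hu_j/t$. Both functions are at least $k/(1+\sqrt{1+k^2})$, the first because $\sinh k\ge k$ and the second by Ref.~\cite{Amos}. Thus
\begin{equation}
u_j\ge a_j\ge\frac{hu_j^2}{t+\sqrt{t^2+h^2u_j^2}}\ge u_j-\frac th .
\label{a}
\end{equation}

The number $\delta$ measures the thermal spread of one angle, which the other moments cannot suppress. Let $q$ be either the marginal density of $\phi_j$, or its conditional density given the other $\phi$'s, multiplied by $u_j$ and normalized. We claim that
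\begin{equation}
\int_0^{\pi/2}q(\phi)\,[1-\cos(\phi-\phi')]\,d\phi\ge\delta
\label{spread}
\end{equation}
for every $\phi'\in[0,\pi/2]$.

In both cases $q=|\cos\phi|^\nu e^{f(\phi)}$ with $\nu\in\{0,1,2\}$, where $e^f$ is a constant times an integral of $e^{-E/t}$ over other variables. The function $f$ extends smoothly to the real line and is even about $0$ and about $\pi/2$. So $q$ has period $\pi$ and mass $2$ per period. Since $|\partial^2E/\partial\phi_j^2|\le J+h+1+b$ and variances are nonnegative,
\[
f''\ge-K,\qquad K=(J+h+1+b)/t .
\]
Put $\epsilon=(K+1)^{-1/2}$, so that $\delta=\epsilon^2/100$. Let $q$ attain its maximum $q_m$ at $\phi_m\in[0,\pi/2]$. If $\nu\ge1$ and $\phi_m>0$, then
\[
\tan\phi_m\le f'(\phi_m)\le K(\pi/2-\phi_m)\le K\cot\phi_m .
\]
Hence $\cos\phi_m\ge\epsilon$ whenever $\nu\ge1$. Using $\cos(\phi_m+s)\cos(\phi_m-s)=\cos^2\phi_m-\sin^2s$, we find for all $\nu$ and $|s|\le\epsilon$
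\[
\sqrt{q(\phi_m+s)\,q(\phi_m-s)}\ge q_m\Big(1-\frac{s^2}{\epsilon^2}\Big)\Big(1-\frac{s^2}{2\epsilon^2}\Big).
\]
Replacing the geometric mean by the arithmetic one and integrating over $|s|\le\epsilon$ gives $2\ge6q_m\epsilon/5$. A probability density bounded by $q_m$ has second moment at least $1/(12q_m^2)\ge3\epsilon^2/100$ about any point. Since $1-\cos s\ge4s^2/\pi^2$ for $|s|\le\pi/2$, Eq.~(\ref{spread}) follows.

We can now prove the correlation inequality
\begin{equation}
\av{w(z_i)\,z_j\,x_j}\le(1-\delta)\,\av{w(z_i)\,z_j}\av{x_j},
\label{corr}
\end{equation}
valid for all $i$ and $j$, including $i=j$. The method of Refs.~\cite{KPV,Dunlop} gives it with $\delta=0$. The factor $1-\delta$, which is independent of $N$ and of the distance between the sites, is what keeps the effect from vanishing in a large system.

Let $[\,\cdot\,]$ be the average over $\phi_j$ with the other $\phi$'s fixed, and drop the indices. An increasing and a decreasing function of one variable are negatively correlated under any weight. Applying this to $c$ and $a/u$ with the extra weight $u$, and then to $c/v$ and $u$ with the extra weight $v$, gives
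\[
[ac]\,[u]\le[a]\,[uc],\qquad [uc]\,[v]\le[c]\,[uv].
\]
Therefore $[ac]\le R\,[a][c]$ with $R=[uv]/([u][v])$. Because $u^2+v^2=1$,
\[
R=\frac{[u^2][uv]+[uv][v^2]}{[u][v]} .
\]
This is the mean of $\cos(\phi-\phi')$ for two independent angles drawn with the extra weights $u$ and $v$. By Eq.~(\ref{spread}), $R\le1-\delta$. Finally, $[a]$ is decreasing and $[c]$ is increasing in the remaining angles, as is seen by applying the conditional form of FKG to $\phi_j$ and one other angle at a time. So FKG gives $\av{[a][c]}\le\av a\av c$, and Eq.~(\ref{corr}) is proved.

The second ingredient is the balance of torques, in the form of a classical Ward identity \cite{Ward}. Let $L_j=x_j\partial_{z_j}-z_j\partial_{x_j}$ generate rotations of $\vec s_j$ about $y$. Integration by parts gives $t\av{L_jF}=\av{F\,L_jE}$ for any Lipschitz function $F$, where
\begin{equation}
L_jE=z_j(h-x_j)+\sum_lJ_{jl}(z_jx_l-x_jz_l).
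\label{torque}
\end{equation}
The exchange torques cancel in the sum over $j$. With $F=w(z_i)$ we obtain
\begin{equation}
t\av{x_iw'(z_i)}=\sum_j\av{w(z_i)\,z_j\,(h-x_j)} .
\label{ward}
\end{equation}
In a homogeneous array $\av{x_j}=M$ at every site. For $w(z)=z$, Eqs.~(\ref{corr}) and (\ref{ward}) give $M\ge\{h-(1-\delta)M\}\chi$, which is Eq.~(\ref{main1}).

This inequality shows that $M>h$ as soon as $\chi>1/\delta$. If $\chi$ diverges as $N\to\infty$ at fixed $J$, as it does whenever there is long range order along the easy axis, then
\begin{equation}
\liminf_{N\to\infty}M\ge\frac h{1-\delta}>h .
\label{ordered}
\end{equation}
Thus \emph{the magnetization exceeds its ground state value in the whole ordered phase}, however high the ordering temperature is. Since $M\le1$, there is no such order for $h>1-\delta$. At any positive temperature the transition field therefore lies strictly below its SW value $H_a$.

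We turn to Eq.~(\ref{main2}), which needs no order and so also covers chains and weakly coupled arrays. Take
\[
w(z)=\max\{-1,\min(1,z/v_1)\},\qquad \Psi(v)=v\,w(v),
\]
with $v_1$ chosen below. Then $0\le\Psi\le v$, and $\Psi=v$ for $v\ge v_1$. For any $(u_*,v_*)=(\cos\phi_*,\sin\phi_*)$ with $0<\phi_*<\pi/2$, expanding the products shows that
\begin{align}
\Big(\frac u{u_*}-1\Big)\Big(1-\frac v{v_*}\Big)
&=\Big(\frac u{u_*}+\frac v{v_*}\Big)\{1-\cos(\phi-\phi_*)\}\nonumber\\
&\ge1-\cos(\phi-\phi_*).
\label{trig}
\end{align}

First let the array be homogeneous and $t\le D^2/16$. Let $g(v)$ be the average of $x_i$ given $v_i=v$. It is continuous, $g(1)=0$, and $g/u$ is decreasing by FKG. Put $v_0=\sqrt{D-2t}$, so that $v_0^2\ge7D/8$. By Eq.~(\ref{a}), the ratio $\rho=h/g$ obeys $\rho^2u^2\le h^2+2t\rho$. For $v\le v_0$ we have $u^2\ge h^2+2t$. This forces $\rho\le1$, and then $\rho^2u^2\le1-v_0^2$. Using $1-\rho\ge(1-\rho^2)/2$ we get
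\begin{equation}
g-h\ge\tfrac12\,g\,(v_0^2-v^2)\qquad(v\le v_0).
\label{g}
\end{equation}
Choose $v_*\in[v_0,1)$ with $g(v_*)=h$, take $v_1=2v_0/5$, and define
\[
P(v)=(g-h)(v_*-\Psi).
\]
Since $g/u$ is decreasing,
\[
P\ge(g-h)(v_*-v)\ge h\,(u/u_*-1)(v_*-v)\ge0 .
\]
So $\av P\ge hv_*\delta$ by Eqs.~(\ref{spread}) and (\ref{trig}). For $v<v_1$, Eq.~(\ref{g}) gives $P\ge\frac{21}{50}\cdot\frac35\,gv_0^3\ge gv_0^3/4$. For $v>v_1$ the derivative $w'$ vanishes. In both ranges
\[
t\,g\,w'\le\frac{10\,t}{v_0^4}\,P\le\frac{40}{49}\,P\le\frac56\,P .
\]
If $(1-\delta)M>h$, Eq.~(\ref{main2}) already holds. Otherwise Eq.~(\ref{corr}) shows that every term with $j\ne i$ in Eq.~(\ref{ward}) is nonnegative. Dropping these terms leaves $\av{\Psi(g-h)}\ge-t\av{gw'}$, in which the couplings no longer appear. Hence
\[
v_*(M-h)=\av P+\av{\Psi(g-h)}\ge\frac{\av P}6\ge\frac{hv_*\delta}6 ,
\]
as claimed.

For an arbitrary array we take instead $u_*=h$, $v_*=\sqrt D$ and $v_1=v_*/2$, and rotate each moment separately. Write $w_i=w(z_i)$ and $\Psi_i=\Psi(v_i)$, and let $\Theta_i$ be the indicator of $v_i<v_1$. Summing $t\av{L_iw_i}=\av{w_iL_iE}$ over $i$ gives
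\begin{multline*}
\sum_i\av{t\,a_iw'(v_i)+\Psi_i(a_i-h)}\\
=\sum_{i<j}J_{ij}\av{(w_i-w_j)(z_ia_j-z_ja_i)} .
\end{multline*}
The product on the right is nonnegative when $\sigma_i\ne\sigma_j$. When $\sigma_i=\sigma_j$ and, say, $v_j\le v_i$, we have $0\le w(v_i)-w(v_j)\le\Theta_j$, and $v_ia_j-v_ja_i\ge-t/h$ by Eq.~(\ref{a}). The right side is thus at least $-(Jt/h)\sum_i\av{\Theta_i}$. Consequently
\begin{gather*}
v_*(M-h)\ge\frac1N\sum_i\av{G_i},\\
G=(a-h)(v_*-\Psi)-t\Big(\frac2{v_*}+\frac Jh\Big)\Theta .
\end{gather*}
We compare $G$ with
\[
P_0=(u-h)(v_*-v)=\frac{v_*+v}{u+h}(v_*-v)^2\ge\frac{v_*}2(v_*-v)^2 .
\]
For $v\ge v_1$, Eq.~(\ref{a}) gives
\[
G\ge P_0-\frac th|v_*-v|\ge\frac{P_0}2-\frac{t^2}{h^2v_*}.
\]
For $v<v_1$ we have $P_0\ge v_*^3/8$, so that $G\ge P_0-t(J+3)/(hv_*)\ge P_0/2$ when $t\le t_0$. Again $\av{P_0}\ge hv_*\delta$ by Eqs.~(\ref{spread}) and (\ref{trig}), and therefore
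\[
M-h\ge\frac{h\delta}2-\frac{t^2}{h^2D}.
\]
For $t\le t_0$ the last term is at most $h\delta/3$. This completes the proof of Eq.~(\ref{main2}).

Strong exchange widens the window further. Take nearest neighbor couplings $J/2d$ on a periodic cube of even side in dimension $d\ge3$. The infrared bound \cite{FSS}, which holds for any single site weight, says that each component of $N^{-1/2}\sum_je^{ip\cdot j}\vec s_j$ has mean square modulus at most $t/J(1-\gamma_p)$ for $p\ne0$. Here $\gamma_p=d^{-1}\sum_\mu\cos p_\mu$. Let $W_d$ be the average of $(1-\gamma_p)^{-1}$ over the Brillouin zone and let $(X,Y,Z)=\sum_j\vec s_j$. Parseval's identity gives
\[
\av{X^2+Y^2+Z^2}/N^2\ge1-ntW_d/J-o(1).
\]
The Ward identity for rotations about $z$ reads $t\av X=h\av{Y^2}+b\sum_j\av{Yy_jx_j}$. The last sum is nonnegative, as one sees by expanding the exchange and Zeeman factors in powers. So $\av{Y^2}\le tN/h$. Also $\av{Z^2}=Nt\chi$ and $\av{X^2}=N^2M^2+Nt\,\partial_hM$. Since $M$ increases with $h$ and lies in $[0,1]$, there is a field in $[h-N^{-1/2},h]$ at which $\partial_hM\le N^{1/2}$. At that field
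\[
M^2+t\chi/N\ge1-ntW_d/J-o(1).
\]
Along subsequences with $\chi$ bounded this bounds $M$ directly, and along those with $\chi\to\infty$ we use Eq.~(\ref{main1}). Raising the field back to $h$ only increases $M$. Hence, for $h<1$ and $t<JD/nW_d$,
\begin{equation}
\liminf_{N\to\infty}M\ge\min\Big\{\frac h{1-\delta},\sqrt{1-\frac{ntW_d}J}\Big\}>h .
\label{IR}
\end{equation}
This window grows linearly with $J$. By Eq.~(\ref{high}) it cannot grow faster.

We next determine the shape of the whole curve $M(t)$ for independent particles. Let $\Omega(r)$ be the density of states of the variable in Eq.~(\ref{r}), and let $\mu(r)$ be the mean of $x$ at fixed $r$. With $\beta=1/t$, the solutions of $M=\ell$ are the zeros of
\[
\int\{\mu(r)-\ell\}\,\Omega(r)\,e^{-\beta r^2/2}\,dr .
\]
By Laguerre's rule of signs \cite{PS}, the number of zeros in $\beta$, counted with multiplicity, is at most the number of sign changes of $\mu-\ell$. We show that $\mu$ increases from $h$ for $r<1-h$, decreases for $|1-h|<r<1+h$, and is negative for any allowed $r>1+h$. For $h\ge1$ the first range is absent.

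For $n=2$ the level set consists of $x=h\pm r$, with weights $(1-x^2)^{-1/2}$. In the first range the ratio of the upper weight to the lower one increases from $1$. In the second only $x=h-r$ remains, and the third is empty. This proves the assertion. For $n=3$ the weight of $x$ is proportional to $1/|yz|$, that is, to
\begin{gather*}
\big\{(r^2-(x-h)^2)\,Q(x)\big\}^{-1/2},\\
Q(x)=(1+b)(1-x^2)-r^2+(x-h)^2,
\end{gather*}
on the interval where both factors are positive. We may assume $b>0$, since for $b=0$ the third range is empty and the other two follow by continuity. The quadratic $Q$ is concave, has its vertex at $-h/b$, and decreases with $r$. Moreover, $Q(h\pm r)$ has the sign of $1-(h\pm r)^2$.

In the first range put $x=h+r\cos\gamma$. The weight of $\gamma$ is $(1-A\cos\gamma-B\cos^2\gamma)^{-1/2}$, where
\[
A=\frac{2(1+b)hr}{(1+b)D-r^2},\qquad B=\frac{br^2}{(1+b)D-r^2}
\]
and $A+B<1$. Its logarithm is a cosine series whose coefficients are nonnegative and increase with $r$. By Ginibre's inequality the mean of $\cos\gamma$ is nonnegative and increasing, and so is $\mu-h$.

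In the second range the weight is $\prod_k|x-e_k|^{-1/2}$ on $(e_2,e_3)$. Here $e_1<e_2<e_3<e_4$, with $e_2=h-r$ and $e_4=h+r$, while $e_1$ and $e_3$ are the roots of $Q$. As $r$ grows, $e_1$ and $e_4$ increase and $e_2$ and $e_3$ decrease. The logarithmic derivatives of the weight with respect to $e_1$ and $e_4$ decrease with $x$, so the mean decreases with $e_1$ and $e_4$. To vary $e_3$, apply for a short time the M\"obius flow $\dot x=(x-e_1)(x-e_2)$. It fixes $e_1$ and $e_2$, moves all points beyond $e_2$ to the right, and carries the normalized weight to the one with the displaced roots. The mean thus increases, and it increases further when $e_4$ is put back. So the mean increases with $e_3$ and, by reflection, with $e_2$. All four displacements caused by a growing $r$ therefore lower $\mu$.

In the third range $x$ runs between the two roots of $Q$, an interval centered at $-h/b$. The other factor of the weight favors its left half, so $\mu<0$.

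It follows that for $h\ge1$ each positive value of $M$ is taken at most once, and $M$ decreases strictly with temperature. For $h<1$, values in $(0,h]$ are taken at most once and larger values at most twice, counted with multiplicity. We know that $M$ is positive, tends to $h$ and to $0$ at the two ends, and has a global maximum above $h$. Any other stationary point would be a double solution of $M=\ell$, so that $\ell>h$. That equation would then have a further solution, at the global maximum or on the other side of it, which is impossible. Hence \emph{for $H<H_a$ the magnetization of a planar, uniaxial or biaxial particle rises strictly up to a single temperature $t_{\max}$ and falls strictly beyond it}.

Uniqueness also lets us locate the peak near the transition. Put $\eta=1-h$, $x=1-\eta\xi$ and $\lambda=\eta^2/t$. For $n=2$ the density of $x$ is proportional to $e^{-\lambda(\xi-1)^2/2}(1-x^2)^{-1/2}$. For $n=3$ the last factor is replaced by
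\[
\int_0^{2\pi}\exp\Big\{-\frac{(1+b)(1-x^2)\sin^2\gamma}{2t}\Big\}\,d\gamma .
\]
This integral is bounded by a constant times $\sqrt{t/(1-x^2)}$, and is asymptotic to such an expression as $\eta\to0$ at fixed $\lambda$ and $\xi$. The region $x<0$ has exponentially small weight. In both cases dominated convergence gives
\[
\frac{M-h}\eta\to\Phi(\lambda)=1-\frac{\int_0^\infty\xi^{1/2}e^{-\lambda(\xi-1)^2/2}d\xi}{\int_0^\infty\xi^{-1/2}e^{-\lambda(\xi-1)^2/2}d\xi}.
\]
One has $\Phi\to-\infty$ as $\lambda\to0$ and $\Phi\sim1/(2\lambda)$ as $\lambda\to\infty$. The mean of $1-\xi$ at fixed $|\xi-1|$ increases from $0$ while $|\xi-1|<1$, and is negative and decreasing afterwards. The same count of signs shows that $\Phi$ has a single stationary point, a maximum at some $\lambda_*$. Single-peaked functions that converge pointwise to $\Phi$ have peaks converging to $\lambda_*$. Therefore
\begin{equation}
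k_BT_{\max}\sim\frac{m\,(H_a-H)^2}{\lambda_*H_a}\qquad(H\uparrow H_a),
\label{peak}
\end{equation}
with the same constant for $n=2$ and for $n=3$ with any $b$. The linear law of Ref.~\cite{Vargas}, illustrated there at $H_a/H=30$, thus cannot hold for all $H<H_a$. Also, $\Phi<0$ for small $\lambda$, so the factor $D^2$ in Eq.~(\ref{t0}) has the best possible order as $H\to H_a$.

Lastly, let the field make an angle $0<\alpha<\pi/2$ with the easy axis, in any finite array of planar moments, and let $M$ be measured along the field. A moment at an angle $\theta$ from the easy axis has energy $U=-h\cos(\alpha-\theta)-\frac12\cos^2\theta$. Reflections show that the minimum lies in the first quadrant. There $U$ has a positive second derivative in $\sin^2\theta$ and infinite slopes at the ends, so the minimum is unique and nondegenerate. With $\omega=\alpha-\theta$, it satisfies
\[
2h\sin\omega=\sin2\theta,\qquad \kappa\equiv U''=h\cos\omega+\cos2\theta>0 .
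\]
As $h$ varies, $\omega$ takes all values in $(0,\alpha)$. The ground state of the array is uniform, with Hessian $\Delta+\kappa$, where $\Delta$ is the nonnegative matrix with $\Delta_{ii}=\sum_jJ_{ij}$ and $\Delta_{ij}=-J_{ij}$ for $i\neq j$. Laplace's method gives
\begin{equation}
\frac{dM}{dt}\Big|_{t=0}=-\frac{1}{2N}\,\frac{d\kappa}{dh}\,{\rm Tr}\,(\Delta+\kappa)^{-1}.
\label{slope}
\end{equation}
The sign of the slope does not depend on the couplings. From $d\theta/dh=\sin\omega/\kappa$ and $U'''=-\frac32\sin2\theta$ one finds
\begin{align*}
2\kappa\sin\omega\,\frac{d\kappa}{dh}&=\sin2\alpha-2\sin^2\omega\,\sin2\theta\\
&=(C^4+3S^4)\sin2\alpha+4CS^3\cos2\alpha ,
\end{align*}
with $C=\cos\omega$ and $S=\sin\omega$. Now $C^4+3S^4\ge4CS^3$, with equality at $\omega=\pi/4$. So the initial slope is positive at some field if and only if $\sin2\alpha+\cos2\alpha<0$, that is,
\begin{equation}
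\alpha>3\pi/8=67.5^\circ .
\end{equation}
One such field is $h=|\cos2\alpha|/\sqrt2$.

In conclusion, the thermal maximum of the transverse magnetization occurs in every ferromagnetically coupled array of identical aligned SW particles, and in exactly the same range of fields as for one particle. In homogeneous arrays the magnetization stays above its ground state value in a temperature window that no exchange can shrink, and in the entire ordered phase. For independent particles the maximum is unique and approaches zero temperature quadratically at the anisotropy field. For planar moments the initial rise tolerates any misalignment smaller than $22.5^\circ$. An equilibrium peak in a hard axis measurement is therefore no evidence of antiferromagnetic coupling, nor of the absence of coupling. The numerical constants in Eqs.~(\ref{delta}) and (\ref{t0}) have not been optimized. Dipolar coupling between particles is not covered, and whether the maximum remains unique in coupled arrays is left open.

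\end{document}
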